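# Sharp phase mixing with trapping, and linear gravitational relaxation at the transport rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal decay rates of the density, force and potential for the trapped transport equations studied by Hadžić, Rein, Schrecker and Straub. Their smallness assumption on the period function is replaced by a twist condition, which we verify for isotropic polytropes and King models. Hadžić and Schrecker asked whether the force can decay faster than $t^{-2}$ without a central point mass. We show that it can for isotropic models, and that it cannot for polytropic shells with $\ell\ge0$. Finally, for small polytropes around a point mass, we prove that the force of the full linearised Vlasov–Poisson system obeys the same bound as for pure transport.

## 1. Introduction

### Setting

Let $\Phi$ be a radial potential. For $(X,v)\in\mathbb R^3\times\mathbb R^3$ put
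$$r=|X|,\quad w=\frac{X\cdot v}{r},\quad L=|X\times v|^2,\quad E=\frac{|v|^2}2+\Phi,\quad \mathcal D=v\cdot\nabla_X-\nabla\Phi\cdot\nabla_v .$$
Fix $E_0$ and $L_0\ge0$, and let
$$\Psi=\Phi+\frac{L_0}{2r^2},\qquad \Omega=\{E<E_0,\ L>L_0\},\qquad a=(E_0-E)_+^{k-1}(L-L_0)_+^{\ell}.$$
We assume that $\{\Psi<E_0\}$ is a bounded interval with endpoints $R_-<R_+$, and treat three cases.

- **Shell:** $L_0>0$, $R_->0$, $k>0$, $\ell>-\frac12$.
- **Ball:** $L_0=0$, $\{\Psi<E_0\}=[0,R_+)$, $k>0$, $\ell=0$.
- **1+1:** $L_0>0$, $R_->0$, $k>\frac12$, and $(L-L_0)_+^\ell$ is replaced by the Dirac mass at $L_0$. In all exponents we then put $\ell=-1$.

Spherically symmetric functions are regarded as functions of
$$z=(x,p,E),\qquad x=r^2,\quad p=rw,$$
and $C^N(\bar\Omega)$ refers to these variables. For shells this is the usual regularity in $(r,w,L)$. For balls it includes all smooth spherically symmetric functions [8].

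We write $\rho_f=\int f\,dv$, and $\Delta U_f=4\pi\rho_f$ with $U_f(\infty)=0$. The radial period is $T(E,L)$, the frequency is $\omega=1/T$, and $\bar g$ is the average of $g$ over a radial period. We write $A\simeq B$ if $A/B$ lies between two positive constants, and $\langle t\rangle=1+t$.

We use two hypotheses, where $N\ge1$ is an integer.

**(A$_N$)** As a function of $x$, $\Phi$ belongs to $C^{N+1}[R_-^2,R_+^2]$. On $\{\Psi<E_0\}$ it is smooth, $|\partial_x^{N+2}\Phi|\lesssim(E_0-\Psi)^{-1}$, and $\kappa^2:=\partial_r^2\Phi+3r^{-1}\partial_r\Phi>0$.

**(T)** $\partial_ET>0$ on $\bar\Omega\cap\{L=L_0\}$. For shells and balls, also
$$\Theta:=\partial_ET+2r^2\partial_LT>0\quad\text{on }\bar\Omega .$$

The main examples are the compactly supported polytropic steady states
$$\mathring f=\tfrac{\varepsilon}{k}(E_0-E)_+^k(L-L_0)_+^\ell,\qquad \Phi=-\tfrac Mr+U_{\mathring f}+\text{const},\tag{1.1}$$
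with $M\ge0$, and $M=0$ for balls. Their density is $\rho_0=c\,\varepsilon r^{2\ell}(E_0-\Psi)_+^n$ with $n=k+\ell+\frac32$. Moreover $\kappa^2=4\pi\rho_0+\mathcal M/r^3$, where $\mathcal M(r)$ is the enclosed mass.

Bootstrapping in Poisson's equation gives $\rho_0\in C^{N-1}$ and $|\partial^N\rho_0|\lesssim1+(E_0-\Psi)^{n-N}$ whenever $N<n+1$. So these states satisfy (A$_N$) for all $N<k+\ell+\frac52$. This range includes $N=2$ and $N=\lfloor k\rfloor+1$.

The linearised Vlasov–Poisson system around (1.1), for perturbations $f=ag$, is
$$\partial_tg+\mathcal Dg+\varepsilon\,\mathcal DU_{ag}=0.\tag{1.2}$$
Pure transport is obtained by dropping the last term.

### Best previous results

Hadžić, Rein, Schrecker and Straub [1] studied pure transport, assuming $\partial_ET>0$ and, for shells, that $|\partial_LT|$ is small.

- For shells with $k>1$ and $\ell>0$, they obtained $t^{-1}\log t$ for the density and, up to a logarithm, $t^{-\min\{2,k,\ell+1\}}$ for the force.
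- In the 1+1 case they obtained $t^{-\min\{1/2,k-1/2\}}$ for the density and $t^{-\min\{3/2,k\}}$ for the force, calling $t^{-3/2}$ "likely optimal". Their bound $t^{-\min\{2,k\}}$ for $\partial_tU$ carries a factor $1+|\log|r-r_*||$, where $r_*$ is the trapping radius.

Hadžić and Schrecker [2] treated shells (1.1) with $M>0$, $\varepsilon\ll1$, $k>2$ and $\ell>1$. For sufficiently regular data, their rates for the force are
$$t^{-\min\{k-1,\ \ell\}}\ \text{ for pure transport},\qquad t^{-\min\{k-2,\ \ell-1\}}\ \text{ for (1.2)}.$$
They left open whether the rate $t^{-2}$ of [1] can be improved without the point mass.

Chaturvedi and Luk [3] obtained rapid decay in the Kepler potential for smooth data supported away from circular orbits. For (1.2) in the 1+1 case with $M>0$ and small $\varepsilon$, the paper [4] proves damping without a rate if $k>1$, and undamped oscillations if $k\le1$.

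### New results

Put $\mathcal R_\alpha(t)=\langle t\rangle^{-\min\{\alpha,N\}}$ if $\alpha\ne N$, and $\mathcal R_N(t)=\langle t\rangle^{-N}\log(2+t)$.

**Theorem 1 (sharp rates).** Assume (A$_N$) and (T). Let $g_0\in C^N(\bar\Omega)$ and $f(t)=a\,e^{-t\mathcal D}(g_0-\bar g_0)$.

(a) The sup norm of each quantity below is at most $C\mathcal R_\alpha(t)\|g_0\|_{C^N}$, with $\alpha$ given by the table.

| | $\rho_f$ | $\partial_rU_f,\ \partial_t\partial_rU_f$ | $U_f,\ \partial_tU_f$ |
|---|---|---|---|
| shell | $\min\{k,\ell+\frac32\}$ | $\min\{k,\ell+\frac52\}$ | $\min\{k,\ell+3\}$ |
| ball | $\min\{k,\frac32\}$ | $\min\{k,\frac52\}$ | $\min\{k,\frac72\}$ |
| 1+1 | $\min\{k-\frac12,\frac12\}$ | $\min\{k,\frac32\}$ | $\min\{k,2\}$ |

(b) Let $\min\{A,B\}$ be an entry of the table. For every potential satisfying the hypotheses, there are smooth data for which the corresponding norm is not $o(t^{-B})$. If $T$ depends only on $E$, there are $C^N$ data for which it is not $o(t^{-A})$. The latter covers the whole 1+1 case, shells in the Kepler potential, and balls in the isochrone potential [5].

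The assumptions of [1] and [2] imply (T). For shells, the force exponent $\min\{k,\ell+\frac52\}$ exceeds that of [2] by at least one. In the 1+1 case, the theorem removes the logarithm from [1] and proves that the rates are optimal.

**Theorem 2 (no point mass).**

(a) If (A$_2$) holds and $\partial_x\kappa^2<0$ on $[R_-^2,R_+^2]$, then $\Theta>0$ on $\bar\Omega$. For balls, (T) follows.

In particular, (T) holds for every compactly supported steady state $(E_0-E)_+^k\tilde\varphi(E)$ with bounded potential, $k>0$, and $\tilde\varphi$ smooth and positive. This includes all compactly supported isotropic polytropes with $k>0$ and all King models.

(b) For every polytropic shell (1.1) with $M=0$ and $\ell\ge0$, there are $g_0\in C_c^\infty(\Omega)$ with $\bar g_0=0$ and a radius $r$ such that the pure transport force $\partial_rU_f(t,r)$ is not $o(t^{-2})$.

Thus the exact rate of the force for isotropic polytropes with $\frac52\le k<\frac72$ is $t^{-5/2}$.

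For any steady state in (a) and smooth data supported in $\{E<E_0\}$, the exact rates of density, force and potential are $t^{-3/2}$, $t^{-5/2}$ and $t^{-7/2}$. To see this, apply Theorem 1 with a smaller $E_0$ and with $k,N$ large.

**Theorem 3 (full linearised flow).** In the shell or 1+1 case, let $k>1$, $\alpha=\min\{k,\ell+\frac52\}$ and $N=\lfloor\alpha\rfloor+1$. Assume (A$_N$) and (T). If $|\varepsilon|$ is small enough, the solution of (1.2) with initial value $g_0-\bar g_0$ satisfies
$$\|\partial_rU_{ag}(t)\|_\infty\le C\langle t\rangle^{-\alpha}\|g_0\|_{C^N}.$$
This applies to the self-consistent states (1.1) with $M>0$ and $\varepsilon$ small. Here $\Phi=-M/r$ near the origin, and $E_0\in(-M^2/(2L_0),0)$ is fixed.

Theorem 3 gains at least two powers of $t$ over [2], and extends the range to $k>1$, $\ell>-\frac12$. In the 1+1 case it gives, to my knowledge, the first decay rate. There the condition $k>1$ is necessary by [4].

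I do not claim a matching lower bound in Theorem 3, or that the exponent $k$ in Theorem 1 is attained for each individual potential.

### Method and credit

The variable $x=r^2$ is Hénon's [5]. Integration by parts at fixed $(r,w)$ is used in [2, 3], as is the exchange of $r$-derivatives for derivatives that can be integrated by parts. The cancellation of singularities at circular orbits was found in [2] by normal forms. Here it follows from the smoothness of a circle action. Algebraic tails caused by edges and critical points of the frequency are studied in [6].

The new ingredients are integration along rays issuing from the corner $w=0$, $L=L_0$, a proof of twist by divided differences, and a gain of regularity from averaging functions of $r$ along orbits.

## 2. The orbits

Assume (A$_N$). Since $\partial_r(r^3\partial_r\Psi)=r^3\kappa^2$, the function $\Psi$ has a single critical point $r_*$ in $[R_-,R_+]$. It is a nondegenerate minimum, and $r_*=0$ for balls. Put $E_*=\Psi(r_*)$.

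Let $Y(x)=2x\Phi$. Then $Y''=\kappa^2/2$, and
$$\dot x=2p,\qquad \dot p=2E-Y'(x),\qquad L=2Ex-Y(x)-p^2.\tag{2.1}$$
We identify $\bar\Omega$ with the compact set where $R_-^2\le x\le R_+^2$, $E_*\le E\le E_0$ and $L\ge L_0$.

The circular orbit of energy $E$ lies at $x_c(E)$, where $Y'(x_c)=2E$. It has $L=L_c(E):=2Ex_c-Y(x_c)$. As $E$ runs through $[E_*,E_0]$, $x_c$ increases from $r_*^2$ to the maximum point of $x(E_0-\Psi)$. So it stays in a compact set on which $Y$ is smooth and $Y''>0$. Put
$$J=\{E_*<E<E_0,\ L_0<L<L_c(E)\},\qquad q=\sqrt{L_c(E)-L}.$$

Let $S_s$ be the flow of (2.1) for time $sT$. It is 1-periodic in $s$, and
$$e^{-t\mathcal D}h(z)=h(S_{-t\omega}z).$$
On a noncircular orbit, define the angle $\theta\in\mathbb R/\mathbb Z$ by writing $z$ as $S_\theta$ of the pericentre.

**Lemma 4.** The functions $T$ on $\bar J$ and $(s,z)\mapsto S_sz$ on $(\mathbb R/\mathbb Z)\times\bar\Omega$ are $C^N$, and are smooth for $E<E_0$. Moreover,
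$$|\partial^{N+1}T|\lesssim(E_0-E)^{-1},\qquad p\simeq q\sin2\pi\theta.\tag{2.2}$$

*Proof.* Let $\zeta=\operatorname{sgn}(x-x_c)\sqrt{Y(x)-2Ex+L_c}$. By strict convexity, $\zeta_x\simeq1$, and $\zeta$ is smooth in $(x,E)$ near $x=x_c$.

Since $\zeta^2+p^2=q^2$, we can write $(\zeta,p)=(-q\cos\vartheta,q\sin\vartheta)$. Then $\dot\vartheta=2\zeta_x\simeq1$. So $\theta\mapsto\vartheta$ is uniformly bi-Lipschitz and maps $0,\frac12$ to $0,\pi$. This gives the second part of (2.2).

For small $q$, the period $T=\int_0^{2\pi}d\vartheta/(2\zeta_x)$ is smooth in $(q,E)$ and even in $q$. A smooth even function is a smooth function of the square, also with parameters [7]. So $T$ is smooth in $(E,L)$ there. On circular orbits, $T=2\pi/\kappa$.

The flow of (2.1) is $C^N$. Its variational equation of order $N+1$ contains $Y^{(N+2)}$ only linearly, in the source term. Since $E_0-\Psi\ge E_0-E$ along an orbit, the derivatives of order $N+1$ of the flow are $O((E_0-E)^{-1})$ for bounded times.

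For $q$ bounded below, the pericentre and the return time to $p=0$ are given by the implicit function theorem, because $2E-Y'\simeq q$ at the pericentre. Implicit differentiation gives the remaining claims for $T$, and those for $S$ follow by composition. ∎

## 3. An oscillatory integral

Let $\delta(r)$ be a $C^N$ function on a compact interval, and let $\lambda\ge1$. For $0<\mu<\delta(r)$ put
$$\Lambda=\frac1\mu+\frac1{\delta-\mu}+\frac\lambda{\sqrt\mu},\qquad d=\min\{\mu,\delta-\mu\}.$$

**Lemma 5.** Let $H(s,\mu,r)$ be $C^N$, and 1-periodic with mean zero in $s$. Let $\phi(\mu,r)$ be $C^{N+1}$. Suppose that derivatives in $(\mu,r)$ satisfy
$$|\partial^iH|\lesssim m(\mu,r)\Lambda^i,\qquad|\partial^{i+1}\phi|\lesssim\Lambda^i\qquad(0\le i\le N),$$
and that $|\phi_\mu|\gtrsim1$ on the support of $H$. Define $I(t,r)=\int_0^{\delta(r)}H(t\phi,\mu,r)\,d\mu$, with $I=0$ where $\delta\le0$. Then for $0\le j\le N$,
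$$\|\partial_r^jI(t)\|_\infty\lesssim\sup_r\int_0^\delta m\,\Lambda^j\min\{1,\Lambda/\langle t\rangle\}^{N-j}\,d\mu.$$
For $j=0$ only derivatives in $\mu$ are needed.

*Proof.* Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $|\partial^i\Lambda|\lesssim\Lambda^{i+1}$, the function $\psi(\Lambda/\Gamma)H$ satisfies the hypotheses uniformly in $\Gamma>0$. It vanishes near $\mu=0$ and $\mu=\delta$.

Let $\partial_s^{-1}$ denote the periodic antiderivative with mean zero. For amplitudes vanishing at the endpoints, integration by parts gives
$$\int H(t\phi,\mu,r)\,d\mu=-\frac1t\int\Big[\partial_\mu\frac{\partial_s^{-1}H}{\phi_\mu}\Big](t\phi,\mu,r)\,d\mu,\tag{3.1}$$
$$\partial_r\int H(t\phi,\mu,r)\,d\mu=\int\Big[\partial_rH-\partial_\mu\Big(\frac{\phi_r}{\phi_\mu}H\Big)\Big](t\phi,\mu,r)\,d\mu.\tag{3.2}$$
The derivatives in brackets are taken at fixed $s$. Each bracket satisfies the hypotheses with $m\Lambda$ in place of $m$ and $N-1$ in place of $N$.

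Let $j=0$. The case $t\le1$ is trivial because $\Lambda\gtrsim1$. For $t\ge1$, apply (3.1) $N$ times to $\psi(\Lambda/t)H$. The remainder is supported in $\{\Lambda\ge t\}$ and is bounded by $Cm$.

For $j\ge1$, apply (3.2) $j$ times to $\psi(\Lambda/\Gamma)H$ and use the case $j=0$. Then let $\Gamma\to\infty$, passing to the limit in the sense of distributions. ∎

We also use an elementary bound. Let $k,\beta>0$, let $\delta$ be bounded, and suppose $\alpha=\min\{k,\beta,k+\beta-1\}>0$. Then $\mu^{\beta-1}(\delta-\mu)^{k-1}\lesssim d^{\alpha-1}$, so
$$\int_0^\delta\mu^{\beta-1}(\delta-\mu)^{k-1}\min\Big\{1,\frac1{\langle t\rangle d}\Big\}^N d\mu\lesssim\mathcal R_\alpha(t).\tag{3.3}$$
Note that $\Lambda\simeq1/d$ when $\lambda=1$.

## 4. Proof of Theorem 1(a)

### Step 1. The force is a velocity moment

Define
$$I_0[h]=\int a\,e^{-t\mathcal D}(h-\bar h)\,dv,\qquad I_1[h]=\int w\,a\,e^{-t\mathcal D}(h-\bar h)\,dv.$$
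The term $\bar h$ does not contribute to $I_1$, since it is even in $w$.

The measure $a\,dX\,dv$ is finite and invariant under the flow. Hence $\iint a\,\mathcal D(\psi h)=0$ for $h\in C^1$ and every smooth radial function $\psi(X)$. This says that $\rho_{a\mathcal Dh}$ has total mass zero and equals $r^{-2}\partial_r(r^2\int wah\,dv)$. Therefore
$$\partial_rU_{a\,e^{-t\mathcal D}\mathcal Dh}=4\pi I_1[h].\tag{4.1}$$

The function $h_0=T\int_0^1(s-\frac12)\,g_0\circ S_s\,ds$ satisfies $\mathcal Dh_0=g_0-\bar g_0$ and $\|h_0\|_{C^N}\lesssim\|g_0\|_{C^N}$. Thus
$$\rho_f=I_0[g_0],\qquad\partial_rU_f=4\pi I_1[h_0],\qquad\partial_t\partial_rU_f=-4\pi I_1[g_0].$$

### Step 2. Density and force

For use in Section 7, we assume more generally that
$$\|h\|_{C^i}\le\lambda^i\qquad(0\le i\le N).\tag{4.2}$$
Choose $c>0$ so small that $\partial_ET\gtrsim1$ for $L\le L_0+2c$. Let $\chi(L)$ be smooth, equal to $1$ for $L\le L_0+c$ and to $0$ for $L\ge L_0+2c$. Split $h=\chi h+(1-\chi)h$.

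*The part near $L_0$.* Put $G(s,z)=\chi(L)(h-\bar h)(S_{-s}z)$. At fixed $r$ use the coordinates
$$E=\Psi(r)+\mu,\qquad w=\tau\sqrt{2\mu},\qquad L=L_0+2r^2(1-\tau^2)\mu,$$
where $|\tau|\le1$ and $0<\mu<\delta:=E_0-\Psi(r)$. Since $dv=2\pi\,dE\,dw$,
$$a\,dv=C\,r^{2\ell}\mu^{\ell+1/2}(\delta-\mu)^{k-1}\,d\mu\,(1-\tau^2)^\ell d\tau.$$
In the 1+1 case, the finite measure $(1-\tau^2)^\ell d\tau$ is replaced by point masses at $\tau=\pm1$.

Fix $\tau$. On the support of $\chi$,
$$\partial_\mu T=\tau^2\partial_ET+(1-\tau^2)\Theta\gtrsim1.\tag{4.3}$$
By this and Lemma 4, the phase $\phi=\omega$ satisfies the hypotheses of Lemma 5.

Derivatives in $(\mu,r)$ of order $i\ge1$ satisfy $|\partial^iz|\lesssim\mu^{1/2-i}$. By the chain rule,
$$|\partial^iG|\lesssim\mu^{-i}\sum_{i'=1}^i(\lambda\sqrt\mu)^{i'}\lesssim\min\{1,\lambda\sqrt\mu\}\,\Lambda^i\qquad(1\le i\le N).$$
In $I_1$ we may replace $G$ by its odd part $G^o$ in $p$. By the mean value theorem, $G^o$ satisfies the last bound also for $i=0$. So Lemma 5 applies to $I_0$ and $I_1$, uniformly in $\tau$, with the respective majorants
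$$m_0=\mu^{\ell+1/2}(\delta-\mu)^{k-1},\qquad m_1=\mu^{\ell+1}\min\{1,\lambda\sqrt\mu\}(\delta-\mu)^{k-1}.$$

*The part away from $L_0$.* This part is absent in the 1+1 case. Fix $w$ and put
$$E=\Psi(r)+\tfrac12w^2+\mu,\qquad L=L_0+2r^2\mu,\qquad\delta=E_0-\Psi(r)-\tfrac12w^2.$$
Now $\partial_\mu T=\Theta\gtrsim1$, and $\mu\gtrsim1$ on the support of $1-\chi$. Lemma 5 applies with $m=(\delta-\mu)^{k-1}\mathbf 1_{\mu\gtrsim1}$, which is dominated by both $m_0$ and $m_1$. For $\lambda=1$ this part is $O(\mathcal R_k)$.

Adding the two parts gives
$$\|\partial_r^jI_1[h]\|_\infty\lesssim\sup_{0<\delta\le E_0-E_*}\int_0^\delta m_1\Lambda^j\min\{1,\Lambda/\langle t\rangle\}^{N-j}d\mu,\tag{4.4}$$
and likewise for $I_0$ with $m_0$. Take $\lambda=1$ and $j=0$. Then (3.3), with $\beta=\ell+\frac32$ and $\beta=\ell+\frac52$, proves the first two columns of the table.

### Step 3. The potential

Let $\lambda=1$. We must bound $\int_R^{R_+}I_1[h]\,dr$. The part away from $L_0$ is $O(\mathcal R_k)$, so consider the part near $L_0$. Suppose first that $R\ge r_*$.

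The map $r\mapsto\xi=\sqrt{2(\Psi(r)-E_*)}$ is a $C^{N+1}$ diffeomorphism on $[r_*,R_+]$. Redefine $\mu=E-\Psi(R)$ and $\delta=E_0-\Psi(R)$. Introduce $\sigma\in(0,1)$ by $\Psi(r)-\Psi(R)=\sigma\mu$. With $y=(1-\tau^2)(1-\sigma)$ we have
$$\xi=\sqrt{\xi(R)^2+2\sigma\mu},\qquad w=\tau\sqrt{2(1-\sigma)\mu},\qquad L=L_0+2r^2y\mu.$$
Up to a constant, our quantity is the integral of $\int_0^\delta H(t\omega,\mu)\,d\mu$ against $\tau(1-\tau^2)^\ell(1-\sigma)^{\ell+1}d\tau\,d\sigma$, where
$$H=r^{2\ell}\,\frac{r'(\xi)}{\xi}\,\mu^{\ell+2}(\delta-\mu)^{k-1}G^o(s,z).$$

Fix $\tau$ and $\sigma$. For $i\ge1$,
$$|(\mu\partial_\mu)^i\xi|\lesssim\frac{\sigma\mu}{\xi}\le\min\{\xi,\sqrt\mu\},\qquad\text{hence}\qquad|(\mu\partial_\mu)^iz|\lesssim r\sqrt\mu+\mu.$$
Also $|G^o|\lesssim|p|\lesssim r\sqrt\mu$. Therefore $|\partial_\mu^iH|\lesssim m\Lambda^i$ with
$$m=\frac{r\sqrt\mu+\mu}{\xi}\,\mu^{\ell+2}(\delta-\mu)^{k-1}.$$
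For the phase, we have $|\partial_\mu^{i+1}L|\lesssim\mu^{-i}$ and
$$\partial_\mu T=(1-y)\partial_ET+y\Theta+O(yr\sqrt\mu).\tag{4.5}$$
On the support of $\chi$ we have $yr\sqrt\mu\le\sqrt{(L-L_0)/2}\le\sqrt c$. So $\partial_\mu T\gtrsim1$ if $c$ is small, and Lemma 5 applies.

Since $\xi\ge\sqrt{2\sigma\mu}$, we have $m\lesssim\sigma^{-1/2}\mu^{\ell+2}(\delta-\mu)^{k-1}$. For balls $r\simeq\xi$, which improves this to $m\lesssim\sigma^{-1/2}\mu^{5/2}(\delta-\mu)^{k-1}$. The factor $\sigma^{-1/2}$ is integrable. So (3.3), with $\beta=\ell+3$ or $\beta=\frac72$, gives the third column for $R\ge r_*$.

For $R\le r_*$, the same argument bounds $\int_{R_-}^R$. We conclude by writing $\int_R^{R_+}=\int_{r_*}^{R_+}+\int_{R_-}^{r_*}-\int_{R_-}^R$. ∎

## 5. Proof of Theorem 1(b)

**Lemma 6.** Let $\nu$ be a finite positive measure on $\mathbb R$ with $\nu([\omega_0-\eta,\omega_0+\eta])\gtrsim\eta^\beta$ for small $\eta>0$. Suppose that $\beta<1$, or that $\nu$ is supported on one side of $\omega_0$. Then $\hat\nu(t)$ is not $o(t^{-\beta})$ as $t\to\infty$.

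*Proof.* Take $\psi\in C_c^\infty$ with $\psi\ge0$ and $\psi=1$ on $[-1,1]$. In the one-sided case, modify $\psi$ on the other side of $0$ so that its moments of order at most $\beta$ vanish. In both cases $\int|\hat\psi(u)||u|^{-\beta}du<\infty$.

Suppose $\hat\nu(t)=o(t^{-\beta})$. Since $|\hat\nu|$ is even, dominated convergence gives the contradiction
$$\eta^\beta\lesssim\int\psi\Big(\frac{\omega-\omega_0}\eta\Big)d\nu\le\int|\hat\psi(u)|\,|\hat\nu(u/\eta)|\,du=o(\eta^\beta).\qquad∎$$

Define $Z(z)=-\int_0^1e^{-2\pi is}x(S_sz)\,ds$. It has the regularity of $S$, and $Z\circ S_s=e^{2\pi is}Z$. At a pericentre, integration by parts and (2.2) give
$$Z=\frac T\pi\int_0^1p(S_sz)\sin(2\pi s)\,ds\simeq q.$$
Hence $Z=|Z|e^{2\pi i\theta}$ with $|Z|\simeq q$, and $w\operatorname{Im}Z\simeq rw^2$.

Take $g_0=\beta_0(E,L)Z$ with $\beta_0$ smooth. Complex data are allowed, because a lower bound passes to the real or the imaginary part. We have $\bar g_0=0$ and $g_0=\mathcal D(Tg_0/2\pi i)$. By (4.1) and parity in $w$,
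$$\rho_f=\int a\beta_0\operatorname{Re}Z\,e^{-2\pi i\omega t}dv,\qquad\partial_rU_f=2\int a\beta_0T\,w\operatorname{Im}Z\,e^{-2\pi i\omega t}dv.\tag{5.1}$$

If $\beta_0\ge0$, then $\partial_rU_f(\cdot,R)$ and $-U_f(\cdot,R)$ are Fourier transforms of positive measures. So is $-\rho_f(\cdot,R)$, if only points near the apocentre of a noncircular orbit contribute. A time derivative only inserts a factor $-2\pi i\omega$ and does not affect the argument.

*The exponents $B$.* Let $r_*<R<R_+$, and let $\beta_0\ge0$ be a cutoff with small support around $(\Psi(R),L_0)$. By (4.3) and (4.5), on this support
$$\omega(\Psi(R),L_0)-\omega\simeq\mu=E-\Psi(R).$$
The three measures therefore have one-sided support. The masses they give to $\{\mu\le\eta\}$ are comparable to
$$\eta^{\ell+3/2},\qquad\eta^{\ell+5/2},\qquad\int_R^{R_+}\big(\eta-\Psi(r)+\Psi(R)\big)_+^{\ell+5/2}dr$$
for density, force and potential respectively.

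For balls the last integral is $\simeq\eta^{7/2}$. For the potential in the other two cases, take $R=r_*>0$ instead. The integral is then $\simeq\eta^{\ell+3}$. Lemma 6 gives the claim.

*The exponents $A$.* If $T=T(E)$, then $\omega-\omega(E_0)\simeq E_0-E$. Take $\beta_0=1$ and $R<R_+$ close to $R_+$. Each of the three measures gives mass $\gtrsim\eta^k$ to $\{E_0-E\le\eta\}$, so Lemma 6 applies with $\beta=k$.

For the density in the 1+1 case, choose $r$ near $R_+$ with $E_0-\Psi(r)=c'/t$, where $c'$ is small. The phase $2\pi\omega t$ in (5.1) then varies by less than $1$. Hence $|\rho_f(t,r)|\gtrsim t^{-(k-1/2)}$. ∎

## 6. Proof of Theorem 2

### Part (a)

Let $(E,L)\in J$, and let $x_-<x_+$ be the turning points. By (2.1), $2Ex-L$ is the linear interpolant of $Y$ at $x_\pm$. In terms of divided differences,
$$2E=Y[x_-,x_+],\qquad p^2=(x-x_-)(x_+-x)\,Y[x_-,x,x_+].$$
Substitute $x=x_-\cos^2\frac\vartheta2+x_+\sin^2\frac\vartheta2$ in $T=\int_{x_-}^{x_+}dx/|p|$. This gives
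$$T=\int_0^\pi Y\big[x_-,\ x_-\cos^2\tfrac\vartheta2+x_+\sin^2\tfrac\vartheta2,\ x_+\big]^{-1/2}d\vartheta.\tag{6.1}$$

By the Hermite–Genocchi formula, $Y[x_0,x_1,x_2]$ is the integral of $Y''(s_0x_0+s_1x_1+s_2x_2)$ over the standard simplex. So in (6.1) it is positive and bounded above. Since $Y'''=\frac12\partial_x\kappa^2<0$, each of its partial derivatives is at most a negative constant. Hence $\partial T/\partial x_\pm\gtrsim1$.

Differentiating $2E=Y[x_-,x_+]$ and $L=2Ex_\mp-Y(x_\mp)$ with respect to $x_\pm$ gives
$$\frac{\partial T}{\partial x_\pm}=\tfrac12Y[x_-,x_\pm,x_+]\,\big(\partial_ET+2x_\mp\partial_LT\big).$$
So $\Theta\gtrsim1$ at both turning points. As $\Theta$ is affine in $x$ along an orbit, $\Theta\gtrsim1$ on the whole orbit. By continuity this holds on $\bar\Omega$.

For balls, $(0,0,E)\in\bar\Omega$ for all $E\in[E_*,E_0]$, and there $\Theta=\partial_ET(E,0)$. So (T) holds.

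Now let $\varphi(E)=(E_0-E)_+^k\tilde\varphi(E)$ be an isotropic steady state. Its density
$$\rho_0=4\pi\sqrt2\int_\Phi^{E_0}\varphi(E)\sqrt{E-\Phi}\,dE$$
is $(E_0-\Phi)_+^{k+3/2}$ times a smooth function of $\Phi$. So (A$_N$) holds for $N<k+\frac52$, as in Section 1. Smoothness in $x$ at the centre follows from elliptic regularity and [7].

For $\Phi<E_0$ we have $d\rho_0/d\Phi<0$. Also $\partial_x\Phi=\mathcal M/(2r^3)>0$. Hence $\partial_x\rho_0<0$ on $[0,R_+^2)$. Finally,
$$\kappa^2(x)=4\pi\rho_0(x)+4\pi\int_0^1\rho_0(s^2x)s^2\,ds,$$
so $\partial_x\kappa^2<0$ on $[0,R_+^2]$. ∎

### Part (b)

*The twist changes sign.* We have $T(E,L_c(E))=2\pi/\kappa(x_c(E))$, with $L_c'=2x_c$ and $x_c'>0$. Differentiating in $E$ shows that, on circular orbits, $\Theta$ has the sign of $-\partial_r\kappa^2$. Moreover,
$$r\,\partial_r\kappa^2=4\pi(r\,\partial_r\rho_0+\rho_0)-3\mathcal M/r^3.$$

Since $\ell\ge0$, the density $\rho_0=c\,\varepsilon r^{2\ell}(E_0-\Psi)_+^n$ is nondecreasing and nonconstant on $[0,r_*]$. Since $M=0$, it follows that $3\mathcal M/r^3<4\pi\rho_0$ at $r_*$. So $\partial_r\kappa^2>0$ on the innermost circular orbit.

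On the outermost circular orbit, $r^2(E_0-\Psi)$ is maximal. There $r\,\partial_r\rho_0=(2\ell-2n)\rho_0=-(2k+3)\rho_0$, so $\partial_r\kappa^2<0$.

The value of $\Theta$ at the pericentre is thus a continuous function on $\bar J$ taking both signs. It therefore takes both signs on the connected open set $J$, and vanishes at some $(E_1,L_1)\in J$.

*A zero of the twist obstructs decay.* Use (5.1), which does not require (T), with $\beta_0$ supported near $(E_1,L_1)$. Fix a radius $r$ of this orbit, and use the variables $(u,L)$ with $u=w^2/2$.

The function $w\operatorname{Im}Z$ is smooth, even in $w$, and comparable to $u$. By [7], it equals $u$ times a smooth positive function of $(u,L)$. By choosing $\beta_0$ we can therefore realise
$$\partial_rU_f(t,r)=\iint_{u>0}\beta_1(u,L)\,u^{1/2}e^{-2\pi i\omega t}\,du\,dL$$
with any smooth $\beta_1$ supported near the point corresponding to $(E_1,L_1)$.

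*Case 1: $\partial_ET(E_1,L_1)\ne0$.* Let $r$ be the pericentre radius. In the variables $(u,L)$ we have $\partial_u\omega\ne0$ and $\partial_L\omega=0$ at $(0,L_1)$.

So $\tilde u=\pm(\omega(u,L)-\omega(0,L))$ is, for one choice of sign, $u$ times a smooth positive function. We can choose $\beta_1$ so that the integral equals
$$\int_0^\infty\tilde u^{1/2}\chi_1(\tilde u)e^{\mp2\pi i\tilde ut}d\tilde u\ \cdot\int\chi_2(L)e^{-2\pi i\omega(0,L)t}dL,$$
where $\chi_1,\chi_2\ge0$ are cutoffs equal to $1$ near $0$ and $L_1$ respectively.

The modulus of the first factor is asymptotic to $\frac{\sqrt\pi}2(2\pi t)^{-3/2}$. Since $|\omega(0,L)-\omega(0,L_1)|\lesssim|L-L_1|^2$, Lemma 6 shows that the second factor is not $o(t^{-1/2})$. So the force is not $o(t^{-2})$.

*Case 2: $\partial_ET(E_1,L_1)=0$.* Then also $\partial_LT=0$ there. Choose $r$ strictly between the turning points, so that $\omega$ has a critical point in $\{u>0\}$. Let $\beta_1\ge0$ be a cutoff around it.

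If the critical point is nondegenerate, stationary phase gives $|\partial_rU_f|\simeq t^{-1}$. Otherwise there are linear coordinates $(s_1,s_2)$ in which $|\omega-\omega(E_1,L_1)|\lesssim s_1^2+|s_2|^3$. Lemma 6 then shows that the force is not $o(t^{-5/6})$. ∎

## 7. Proof of Theorem 3

Here $R_->0$, $k>1$ and $1<\alpha<N$. In particular $N\ge2$.

For $F\in C[R_-,R_+]$, let $V(r)=-\int_r^{R_+}F$ and define $K(t)F=4\pi I_1[V](t)$. By Duhamel's formula and (4.1), the force $F=\partial_rU_{ag}$ solves
$$F(t)=F_0(t)-\varepsilon\int_0^tK(t-t')F(t')\,dt',\qquad F_0=4\pi I_1[h_0].\tag{7.1}$$
The operators $K(t)$ are uniformly bounded in the sup norm. So (7.1) has a unique continuous solution, which determines $g$ through Duhamel's formula.

**Lemma 7.** Suppose $h$ satisfies (4.2).

(i) For integers $j\ge0$ and $\max\{1,j\}\le b<\alpha$, we have $\|I_1[h]\|_{W^{j,\infty}}\lesssim\lambda^b\langle t\rangle^{j-b}$.

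(ii) For some $\alpha'>\alpha$, we have $\|I_1[h]\|_\infty\lesssim\lambda\langle t\rangle^{-\alpha}+(\lambda/\langle t\rangle)^{\alpha'}$.

(iii) If $h$ depends only on $x$, then $\|I_1[h]\|_\infty\lesssim\lambda^{2/3}\langle t\rangle^{-1}$.

*Proof.* We have $m_1\lesssim\lambda d^{\alpha-1}$, $m_1\lesssim\mu^{\ell+1}$ and $\Lambda\lesssim d^{-1}+\lambda\mu^{-1/2}$. Also $\alpha<2\ell+4$.

(i) The right side of (4.4) is at most $\langle t\rangle^{j-b}\sup_\delta\int m_1\Lambda^b\,d\mu$, and
$$\int_0^\delta m_1\Lambda^b\,d\mu\lesssim\lambda\int_0^\delta d^{\alpha-1-b}d\mu+\lambda^b\int_0^\delta\mu^{\ell+1-b/2}d\mu\lesssim\lambda^b.$$

(ii) Choose $\alpha<\alpha'<\min\{N,2\ell+4\}$. In (4.4) with $j=0$, use
$$\min\Big\{1,\frac\Lambda{\langle t\rangle}\Big\}^N\lesssim\min\Big\{1,\frac1{\langle t\rangle d}\Big\}^N+\Big(\frac\lambda{\langle t\rangle\sqrt\mu}\Big)^{\alpha'}.$$
The first term is handled by (3.3). For the second, $\mu^{\ell+1-\alpha'/2}$ is integrable.

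(iii) Write $x_s=x(S_{-s}z)$ and $P(s,z)=\int_0^sh(x_{s'})\,ds'$ for $0\le s\le1$. We claim that
$$|\nabla_zP|=\Big|\int_0^sh'(x_{s'})\nabla_zx_{s'}\,ds'\Big|\lesssim\lambda^{2/3}q^{-2/3}.\tag{7.2}$$
By Lemma 4, $x_s$ is $C^2$ in $(s,z)$, and $|\partial_sx_s|\simeq q|\sin2\pi(\theta-s)|$. Let $0<\eta<1$. The set where $|\sin2\pi(\theta-s')|\le\eta$ contributes $O(\lambda\eta)$.

Its complement consists of at most three intervals. On each, write $h'(x_s)=\partial_s[h(x_s)]/\partial_sx_s$ and integrate by parts. Since $|h|\le1$, this gives $O((\eta q)^{-2})$.

The choice $\eta=\lambda^{-1/3}q^{-2/3}$ proves (7.2). If this number is at least $1$, then (7.2) follows from the trivial bound $O(\lambda)$.

The function $\partial_s^{-1}(h(x_s)-\bar h)$ equals $P(s)-sP(1)$ minus its mean. Also $q\ge|p|\gtrsim|w|$. In the notation of Section 4, Step 2, we obtain
$$|\partial_s^{-1}G^o|\lesssim1,\qquad|\nabla_z\partial_s^{-1}G^o|\lesssim\lambda^{2/3}|w|^{-2/3}.$$

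For $t\le1$ the claim is trivial. For $t\ge1$, apply (3.1) once, without a cutoff, to the amplitude $w\mu^{\ell+1/2}(\delta-\mu)^{k-1}G^o$ of the part near $L_0$. There are no boundary terms, because $k>1$ and $G^o=0$ at $\mu=0$.

The weight $\mu^{\ell+1}(\delta-\mu)^{k-1}$ has uniformly bounded variation, and $\omega\in C^2$. So the terms in which the derivative misses $G^o$ are $O(1/t)$. Since $|\partial_\mu z|\lesssim\mu^{-1/2}$, the remaining term is at most
$$\frac{C\lambda^{2/3}}t\int_0^\delta\mu^{\ell}|w|^{1/3}d\mu\lesssim\frac{\lambda^{2/3}}t\int_0^\delta\mu^{\ell+1/6}d\mu\lesssim\frac{\lambda^{2/3}}t.$$
The same argument applies to the part away from $L_0$. There $\mu\gtrsim1$, and the factor $w$ again absorbs $|w|^{-2/3}$. ∎

**Lemma 8.** There are a noninteger $\gamma\in(0,\alpha-1)$ and $\eta>0$ such that
$$\|K(t)F\|_\infty\lesssim\langle t\rangle^{-\alpha}\|F\|_{C^\gamma},\tag{7.3}$$
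$$\|K(t)F\|_{C^{\gamma'}}\lesssim\langle t\rangle^{-1-\eta}\|F\|_{C^{\gamma'}}\qquad\text{for }\gamma'\in\{0,\gamma\}.\tag{7.4}$$

*Proof.* Extend $V$ to the line and take its Littlewood–Paley decomposition $V=\sum V_\lambda$ over $\lambda=1,2,4,\dots$. Then
$$\|V_\lambda\|_{C^i}\lesssim\lambda^{i-1-\gamma'}\|F\|_{C^{\gamma'}}.$$
So it suffices to bound $I_1[h]$ for $h=h(x)$ satisfying (4.2), with the required decay in $t$ and with a power of $\lambda$ strictly below $1+\gamma'$. For (7.3) we take $\gamma'=\gamma$.

Write $\alpha=e+(1-e)\alpha'$ with $e\in(0,1)$. By (ii) and (iii),
$$\|I_1[h]\|_\infty\lesssim\lambda\langle t\rangle^{-\alpha}+\min\Big\{\frac{\lambda^{\alpha'}}{\langle t\rangle^{\alpha'}},\frac{\lambda^{2/3}}{\langle t\rangle}\Big\}\le\big(\lambda+\lambda^{\alpha-e/3}\big)\langle t\rangle^{-\alpha}.$$
Choose a noninteger $\gamma$ with $\max\{1,\alpha-e/3\}<1+\gamma<\alpha$. This gives (7.3).

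Now consider the set of pairs $(A,B)$ for which $\|I_1[h]\|_\infty\lesssim\lambda^A\langle t\rangle^{-B}$. It is convex and contains $(0,0)$. By (i) it contains $(b,b)$ for $1\le b<\alpha$, and by (iii) it contains $(\frac23,1)$. Hence, with $b=1+\gamma'$, it contains $(b-\eta_1,b+\eta_1)$ for some $\eta_1>0$.

Let $j=\lfloor\gamma'\rfloor+1$, so that $\gamma'<j\le b$. Interpolating the last bound with (i) gives
$$\|I_1[h]\|_{C^{\gamma'}}\lesssim\|I_1[h]\|_\infty^{1-\gamma'/j}\,\|I_1[h]\|_{W^{j,\infty}}^{\gamma'/j}\lesssim\lambda^{1+\gamma'-\eta}\langle t\rangle^{-1-\eta},$$
where $\eta=\eta_1(1-\gamma'/j)>0$. This proves (7.4). ∎

### Conclusion

Consider the Banach space of continuous functions $F(t,r)$ with finite norm
$$\|F\|_{\mathcal X}=\sup_{t\ge0}\langle t\rangle^\alpha\|F(t)\|_\infty+\int_0^\infty\|F(t)\|_{C^\gamma}\,dt.$$
We have $\|F_0\|_{\mathcal X}\lesssim\|g_0\|_{C^N}$. Indeed, Theorem 1 controls the first term. For the second, Lemma 7(i) with $\lambda=1$ and interpolation give $\|F_0(t)\|_{C^\gamma}\lesssim\langle t\rangle^{\gamma-b}\|g_0\|_{C^N}$ for $1+\gamma<b<\alpha$. This is integrable in $t$.

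Convolution with $K$ is bounded on $\mathcal X$. The integral part of the norm is controlled by (7.4) with $\gamma'=\gamma$. For the supremum, (7.3) and (7.4) with $\gamma'=0$ give
$$\|(K*F)(t)\|_\infty\lesssim\langle t\rangle^{-\alpha}\int_0^{t/2}\|F(t')\|_{C^\gamma}dt'+\int_{t/2}^t\frac{\|F(t')\|_\infty}{\langle t-t'\rangle^{1+\eta}}dt'\lesssim\langle t\rangle^{-\alpha}\|F\|_{\mathcal X}.$$
For small $|\varepsilon|$, the Neumann series for (7.1) therefore converges in $\mathcal X$. This proves the estimate.

It remains to treat the self-consistent states, for which $\Phi=-M/r+U_\varepsilon$ depends on $\varepsilon$. The function $U_\varepsilon$ vanishes for $r\le R_-$ and solves
$$(r^2U_\varepsilon')'=4\pi c\,\varepsilon r^{2\ell+2}(E_0-\Psi)_+^n,\qquad n>N-1\ge1.$$
By continuous dependence for this equation, $U_\varepsilon\to0$ in $C^{N+1}$ on compact intervals as $\varepsilon\to0$. The convergence holds in $C^\infty_{\rm loc}$ inside the limiting interval $(R_-,R_+)$, which contains all circular orbits. The bound on $\partial_x^{N+2}\Phi$ in (A$_N$) is uniform in $\varepsilon$.

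For the Kepler potential, $\kappa^2=M/r^3$ and $T=2\pi M(-2E)^{-3/2}$. The construction in Lemma 4 shows that the period functions converge to this one in $C^1$. So (A$_N$) and (T) hold uniformly for small $\varepsilon$.

All constants above depend only on these uniform bounds. The smallness threshold in the Neumann series is therefore independent of $\varepsilon$, and the theorem applies. ∎
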